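# Sharp Poincaré–Hardy inequalities on all non-compact harmonic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Peyerimhoff proved the Poincaré–Hardy inequality $-\Delta\ge\lambda_0+\frac1{4r^2}$, with an optimal remainder, on Damek–Ricci spaces, using their explicit volume density. We prove it, again with an optimal remainder, on every simply connected, non-compact, non-flat harmonic manifold of dimension $n\ge3$. No homogeneity or curvature assumption is made. We also prove the $L^P$ analogue with the constant $\frac{P-1}{2P}(h/P)^{P-2}$, which is sharp on all known examples. The geometric input consists of two new inequalities for the volume density.

## 1. Introduction

### Setting

Throughout, $X$ is a complete, simply connected, non-compact, non-flat harmonic manifold of dimension $n=N+1$. We fix $o\in X$ and put $r=\operatorname{dist}(o,\cdot)$. Let $f(r)$ be the volume density and let $m=f'/f=\Delta r$. We use the following known facts.

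* **(F1)** $X$ is Einstein and has no conjugate points, and $\exp_o$ is a diffeomorphism (see [Kn, §2]). In particular, if $n=3$, then $X$ has constant negative curvature.
* **(F2)** The function $m$ decreases to a limit $h>0$ [RS, Ni, Kn]. The bottom of the spectrum of $-\Delta$ is $\lambda_0=h^2/4$ [PS].
* **(F3)** $f$ is an exponential polynomial [Ni].
* **(F4)** $X$ is Gromov hyperbolic if and only if $e^{-hr}f(r)$ is bounded [Kn].

The known examples are the real hyperbolic spaces and the Damek–Ricci spaces $X^{p,q}$. For the latter, $N=p+q$ and $m=\frac p2\coth\frac r2+q\coth r$. All known examples are Gromov hyperbolic. It is open whether other examples exist, and whether $X$ must have non-positive curvature.

For $1<P<\infty$ put
$$Q_P(u)=\int_X|\partial_ru|^P-\Big(\frac hP\Big)^P\int_X|u|^P .$$
We call $W\ge0$ a *weight* for $Q_P$ if $Q_P(u)\ge\int W|u|^P$ for all $u\in C_c^\infty(X)$. By density and Fatou's lemma, the inequality then holds on $W^{1,P}(X)$. Following [DFP, FP], a weight $W$ is *optimal* if it is

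* *critical*: every weight $\widetilde W\ge W$ equals $W$ almost everywhere; and
* *null-critical*: its ground state is not in $L^P(W\,dx)$.

Here the ground state is the positive local limit of a sequence $u_j$ of compactly supported functions with $Q_P(u_j)-\int W|u_j|^P\to0$.

All results below also hold with $|\nabla u|$ in place of $|\partial_ru|$. Indeed, $|\nabla u|\ge|\partial_ru|$, and the test functions in all sharpness arguments are radial.

### Previous results

**The case $P=2$.** On $\mathbb H^n$ with $n\ge3$, the weight $1/(4r^2)$ is due to Akutagawa–Kumura [AK] and Berchio–Ganguly–Grillo [BGG]. Fischer and Peyerimhoff [FP, Main Theorem B] showed that $-\Delta-\lambda_0-W_f$ is non-negative and critical on harmonic manifolds, where
$$W_f=\frac1{4r^2}+\frac{2ff''-f'^2}{4f^2}-\frac{h^2}4 .$$
This is a Poincaré–Hardy inequality only if one can control the sign of $W_f-\frac1{4r^2}$. Their Main Theorem A does so on $X^{p,q}$ by computing
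$$W_f=\frac1{4r^2}+\frac{p(p+2q-2)}{16\sinh^2(r/2)}+\frac{q(q-2)}{4\sinh^2r}.$$
Fischer and Rose [FR] note that on a general harmonic manifold the Poincaré term is not visible. They state optimality of $\lambda_0+W_f$ for $-\Delta$ under the additional hypothesis $2ff''\ge f'^2$.

**The case $P\ne2$.** On $\mathbb H^n$, Berchio, D'Ambrosio, Ganguly and Grillo [BDGG] obtained a weight $Cr^{-P}$ for $P\ge2$ and $n\ge1+P(P-1)$. They did not determine the best constant for $P>2$.

In the same range, [FP, §3.3] gives an inequality on $X^{p,q}$ in which the Poincaré term carries a non-constant factor. For $P>2$, the total weight there expands at infinity as $(h/P)^P+c_Pr^{-2}-c\,r^{-3}+\dots$, with $c>0$ and
$$c_P=\frac{P-1}{2P}\Big(\frac hP\Big)^{P-2}.$$
So $c_P$ is implicit there asymptotically, but that weight does not dominate $(h/P)^P+c_Pr^{-2}$. The Green function weight of [FP, Theorem 4.1] is available for every $X$ and $P$, but it decays exponentially in all known examples.

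### New results

For a smooth function $g>0$ on $(0,\infty)$, put $m_g=g'/g$ and $\rho=rf/g$, and define
$$W_g=\frac1{4r^2}+\frac{m_g^2+2m_g'-h^2}{4}+\frac12(m-m_g)\Big(m_g-\frac1r\Big)+\Big(2\rho(r)\int_r^\infty\frac{ds}{\rho(s)}\Big)^{-2}. \tag{1}$$
The last term is read as $0$ if the integral diverges. For $g=f$ the last two terms vanish, and we recover the function $W_f$ above.

**Theorem 1.** *Let $n\ge3$ and $\nu=\max\{2,\frac23(n-1)\}$.*

**(a)** *For all $u\in C_c^\infty(X)$,*
$$\int_X|\partial_ru|^2\ \ge\ \lambda_0\int_Xu^2+\frac14\int_X\frac{u^2}{r^2}+\Big(1-\frac2\nu\Big)\lambda_0\int_X\frac{u^2}{\sinh^2(hr/\nu)} .$$

**(b)** *More precisely, for $g=\sinh^\nu(hr/\nu)$ all four terms in (1) are non-negative, and $W_g$ is an optimal weight for $Q_2$.*

**(c)** *If $n$ is odd, then $W_f\ge1/(4r^2)$, and $W_f$ is also an optimal weight for $Q_2$.*

**(d)** *The largest $C$ for which $C/r^2$ is a weight for $Q_2$ equals $1/4$ if and only if $X$ is Gromov hyperbolic.*

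**Theorem 2.**

**(a)** *For all $n\ge2$ and $1<P<\infty$, the function $c_P\big(r+\frac{5(P-1)}{2h}\big)^{-2}$ is a weight for $Q_P$.*

**(b)** *Let $n\ge3$ and $P\ge2$. Assume one of the following:*

1. *$P\le n/2$;*
2. *$X$ is a real hyperbolic or Damek–Ricci space and $P\le(n+1)/2$;*
3. *$P\le1+\frac{n-1}5\log\frac{n-2}2$.*

*Then, for all $u\in C_c^\infty(X)$,*
$$\int_X|\partial_ru|^P\ \ge\ \Big(\frac hP\Big)^P\int_X|u|^P+\frac{P-1}{2P}\Big(\frac hP\Big)^{P-2}\int_X\frac{|u|^P}{r^2}. \tag{2}$$

**(c)** *Let $X$ be Gromov hyperbolic. Then $c_P$ cannot be increased in (a) or (b), even for functions supported outside a given ball. For $P>2$, the explicit weights $W\ge c_P/r^2$ constructed in the proof of (b) are optimal.*

**(d)** *On $\mathbb H^n$, inequality (2) fails if $P\ge1+10(n-1)\log(2n-2)$.*

For $P<2$, (2) fails by scaling at $o$. By (b) and (d), the range $2\le P\lesssim n\log n$ has the correct order in $n$. The hypothesis of [BDGG] and [FP, §3.3] requires $P\lesssim\sqrt n$. To my knowledge, (2) is new for $P>2$ even on $\mathbb H^n$.

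Both theorems rest on the following geometric result.

**Theorem 3.**

**(a)** *For all $r>0$,*
$$m(r)\ \ge\ \frac Nr\log\Big(2\cosh\frac{hr}N\Big)\ >\ h\coth\frac{3hr}{2N}.$$

**(b)** *If $n$ is odd, then $2ff''-f'^2\ge h^2f^2$.*

Part (b) shows that the hypothesis in [FR] is automatic in odd dimensions. I do not know whether (b) holds for every $X$ of even dimension $n\ge4$. It is used only for Theorem 1(c).

## 2. The volume density

We use the function
$$k(t)=\frac t{e^t-1}=\frac t2\coth\frac t2-\frac t2\qquad(t>0).$$
It is decreasing and satisfies
$$k\ge1-\frac t2,\qquad tk'=k(1-k-t). \tag{3}$$

**Lemma 4.** *For real $K\ge3$ put $\psi_K(t)=\dfrac{2K}{1+2e^{(1-1/K)t}}$. Then $\psi_K\ge2k$ on $(0,\infty)$, and $\psi_K\ge2k+\frac29(K-3)$ on $(0,1]$.*

*Proof.* The first claim says that $K(e^t-1)\ge t(1+2e^{(1-1/K)t})$. We compare Taylor coefficients. For the coefficient of $t$ we need $K\ge3$. For the coefficient of $t^{j+1}$ with $j\ge1$ we need $(j+1)\frac1K(1-\frac1K)^j\le\frac12$. This holds because
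$$\max_{0\le x\le1}(j+1)x(1-x)^j=(1+1/j)^{-j}\le\tfrac12 .$$

For $t\le1$ we have $\psi_3\ge2k\ge1$, and
$$\frac{\psi_K}{\psi_3}\ge\frac K3e^{-(1/3-1/K)t}\ge\frac K3\Big(\frac23+\frac1K\Big)=1+\frac29(K-3).$$
This gives the second claim. ∎

### A determinant identity

Fix a unit speed geodesic $\gamma$, and trivialise its normal bundle by a parallel orthonormal frame. Let $A(t)$ be the $N\times N$ Jacobi tensor with $A(0)=0$ and $A'(0)=I$. For $t>0$ we have $\det A(t)=f(t)$, and $A'A^{-1}$ is symmetric. For $0<s<t$ define the positive definite matrices
$$T(t)=A(t)^{-1}A(t)^{-\top},\qquad M(s,t)=\int_s^tT(\tau)\,d\tau .$$

We use the standard reduction of order formula (cf. [Kn, §2]). Since $\partial_t(AM)=A'M+A^{-\top}$ and $A'A^{-1}$ is symmetric, we get $\partial_t^2(AM)=A''M$. Hence
$$A_s(t)=A(t)\,M(s,t)\,A(s)^\top \tag{4}$$
is the Jacobi tensor with $A_s(s)=0$ and $A_s'(s)=I$. Harmonicity at the point $\gamma(s)$ gives $\det A_s(t)=f(t-s)$. Therefore
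$$\det M(s,t)=\frac{f(t-s)}{f(s)f(t)} . \tag{5}$$

### Proof of Theorem 3(a)

Put $\varphi=f^{1/N}$. Minkowski's determinant inequality states that $\det(B+C)^{1/N}\ge(\det B)^{1/N}+(\det C)^{1/N}$ for positive definite $B,C$. Apply it to
$$M(s,s+2r)=M(s,s+r)+M(s+r,s+2r).$$
Using (5), and multiplying by $\varphi(s)\varphi(s+2r)/\varphi(r)$, we obtain
$$\frac{\varphi(2r)}{\varphi(r)}\ge\frac{\varphi(s+2r)+\varphi(s)}{\varphi(s+r)} .$$
Since $\varphi'/\varphi\to h/N$, the right side tends to $2\cosh(hr/N)$ as $s\to\infty$. As $m$ is decreasing,
$$r\,m(r)\ge\int_r^{2r}m=N\log\frac{\varphi(2r)}{\varphi(r)}\ge N\log\Big(2\cosh\frac{hr}N\Big).$$
This is the first inequality.

Now subtract $hr$ and use $\log(1+x)>2x/(2+x)$ for $x>0$:
$$r\,(m(r)-h)\ \ge\ N\log\big(1+e^{-2hr/N}\big)\ >\ \frac{2N}{1+2e^{2hr/N}} . \tag{6}$$
By Lemma 4, the last expression is
$$\frac N3\,\psi_3\Big(\frac{3hr}N\Big)\ge\frac{2N}3\,k\Big(\frac{3hr}N\Big)=hr\Big(\coth\frac{3hr}{2N}-1\Big).$$
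This gives the second inequality. ∎

### Proof of Theorem 3(b)

Logarithmic differentiation of (5) in $t$ and in $s$ gives, with $M=M(s,t)$,
$$\operatorname{tr}\big(M^{-1}T(t)\big)=m(t-s)-m(t),\qquad \operatorname{tr}\big(M^{-1}T(s)\big)=m(t-s)+m(s). \tag{7}$$
As $s\to0$ we have $sM(s,t)\to I$. Dividing the first identity by $s$ and letting $s\to0$ gives the known identity $\operatorname{tr}T(t)=-m'(t)$ (cf. [KP, §7]).

Fix $r>0$. For a unit vector $\theta\in T_oX$, let $J_\theta$ be the value at time $r$ of the tensor $A$ along the geodesic with initial velocity $\theta$. Let $\sigma_1(\theta)\ge\dots\ge\sigma_N(\theta)>0$ be the singular values of $J_\theta^{-1}$. We have just shown that
$$\sum_i\sigma_i(\theta)^2=-m'(r). \tag{8}$$

Next take any $s>0$, choose $\gamma$ with $\gamma'(s)=\theta$, and put $t=s+r$. By (4),
$$J_\theta^{-1}=\big(A(s)^{-\top}M^{-1/2}\big)\big(M^{-1/2}A(t)^{-1}\big).$$
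The squared Hilbert–Schmidt norms of these two factors are the two traces in (7). The trace norm of a product is at most the product of the Hilbert–Schmidt norms, so
$$\Big(\sum_i\sigma_i(\theta)\Big)^2\le\big(m(r)+m(s)\big)\big(m(r)-m(s+r)\big).$$
Letting $s\to\infty$ gives
$$\Big(\sum_i\sigma_i(\theta)\Big)^2\le m(r)^2-h^2 . \tag{9}$$

The numbers $\sigma_i(\theta)^2$ are the eigenvalues of $(J_\theta^\top J_\theta)^{-1}$. This is a continuous field of symmetric endomorphisms of $\theta^\perp=T_\theta S^N$. If $\sigma_1>\sigma_2$ everywhere, its top eigenspaces form a continuous line field on $S^N$. This is impossible, because $N\ge2$ is even. (Knieper [Kn, §5] uses the same kind of topological obstruction to study the rank.)

So $\sigma_1(\theta)=\sigma_2(\theta)$ for some $\theta$. For this $\theta$, (8) and (9) give
$$-2m'=2\sum\sigma_i^2\le2\sigma_1\sum\sigma_i\le\Big(\sum\sigma_i\Big)^2\le m^2-h^2 .$$
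Since $m^2+2m'=(2ff''-f'^2)/f^2$, the claim follows. ∎

### Behaviour at infinity

**Lemma 5.** *If $X$ is Gromov hyperbolic, then $f\asymp e^{hr}$ and $m-h=O(e^{-\varepsilon r})$ at infinity, for some $\varepsilon>0$. Otherwise $\liminf_{r\to\infty}r(m-h)>0$.*

*Proof.* By (F3), $F=e^{-hr}f$ is an exponential polynomial. Collecting its leading terms, write
$$F=r^je^{\alpha r}\big(\tau(r)+E(r)\big).$$
Here $j\ge0$ is an integer, $\tau\not\equiv0$ is a finite real linear combination of sines and cosines, and $E,E'\to0$ at infinity.

Since $F'=(m-h)F$ and $m-h\to0$, we get $\tau'+\alpha\tau\to0$. An almost periodic function that tends to zero vanishes identically, so $\tau'=-\alpha\tau$. As $\tau$ is bounded on $\mathbb R$, it follows that $\alpha=0$ and that $\tau$ is a positive constant.

By (F4), $X$ is Gromov hyperbolic exactly when $j=0$. In that case all other terms of $F$ decay exponentially, and so does $F'/F=m-h$. If $j\ge1$, then
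$$r(m(r)-h)\ge\log\frac{F(2r)}{F(r)}\longrightarrow j\log2>0 .\qquad∎$$

## 3. A Riccati identity

We use the standard Riccati form of the supersolution method; see for example [KKPZ]. Let $P'=P/(P-1)$, and let $w>0$ be locally Lipschitz on $(0,\infty)$. Assume one of the following near $r=0$:

* $w$ is Lipschitz up to $r=0$; or
* $n\ge3$, $P\ge2$, $w=O(r^{-1})$ and $w'=O(r^{-2})$.

Put
$$W[w]=w'+mw-(P-1)w^{P'}-(h/P)^P .$$
For compactly supported Lipschitz $u$ we then have
$$Q_P(u)-\int_XW[w]\,|u|^P=\int_X\mathcal B(u), \tag{10}$$
where
$$\mathcal B(u)=|\partial_ru|^P+Pw|u|^{P-2}u\,\partial_ru+(P-1)w^{P'}|u|^P .$$
To see this, integrate $w\,\partial_r|u|^P$ by parts in polar coordinates. Our assumptions make every term integrable, and they give $fw\to0$ at $r=0$, so there is no boundary term.

By Young's inequality, $\mathcal B(u)\ge0$. Hence **$W[w]$ is a weight whenever it is non-negative.**

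Put $y=w^{1/(P-1)}$ and $\Phi(r)=\exp(-\int_1^ry)$. For radial $\chi\ge0$, substitution gives
$$\mathcal B(\Phi\chi)=\Phi^P\Big(|y\chi-\chi'|^P-(y\chi)^P+P(y\chi)^{P-1}\chi'\Big). \tag{11}$$
For $P=2$ this equals $\Phi^2\chi'^2$. In general, Taylor's formula and homogeneity give, wherever $\chi>0$,
$$\mathcal B(\Phi\chi)\le C_P\,\Phi^P\big((y\chi)^{P-2}\chi'^2+|\chi'|^P\big). \tag{12}$$
The term $|\chi'|^P$ can be omitted if $P\le2$.

## 4. Proof of Theorem 2

### Normalisation

Put
$$a=\frac hP,\qquad b=P-1,\qquad \delta=1-\frac1b,\qquad t=\frac{hr}b,\qquad \mu(t)=r\,(m(r)-h)\ge0 .$$
A dot denotes $d/dt$. For $w(r)=a^{P-1}v(t)$, direct substitution gives
$$W[w]=a^PP'\,\mathcal D[v],\qquad \mathcal D[v]=\dot v+\frac\mu tv-G(v), \tag{13}$$
where $G(v)=\frac bP\big(bv^{P'}-Pv+1\big)$. Moreover,
$$\frac{a^PP'}{2t^2}=\frac{c_P}{r^2}. \tag{14}$$
So (2) follows once we find $v>0$, with the behaviour at $0$ required in §3, such that $\mathcal D[v]\ge1/(2t^2)$.

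We have $G(1)=G'(1)=0$ and $G''(v)=v^{-\delta}$. If $P\ge2$, then $0\le\delta<1$, and we claim that
$$G(1-s)\le\frac{s^2}2+\frac\delta4\,s_+^3\qquad\text{for all }s\le\tfrac12 . \tag{15}$$
For $s\le0$ this follows from $G''\le1$ on $[1,\infty)$. For $0\le x\le\frac12$, concavity of $\xi\mapsto\xi^\delta$ gives
$$(1-x)^{-\delta}\le1+\frac{\delta x}{1-x}\le1+\delta(x+2x^2).$$
Integrating twice gives $G(1-s)\le\frac{s^2}2+\frac\delta6(s^3+s^4)$ for $0\le s\le\frac12$, which implies (15).

If $1<P<2$, then $G''\le1$ on $(0,1]$. So $G(1-s)\le s^2/2$ for $0\le s\le\frac12$.

### Proof of (a)

Take $v=1-s$ with $s=1/(t+2)\le\frac12$. Then $\dot v=s^2$ and $(1-\frac s2)(1+\frac s2)^2\ge1$. Hence, for every $P>1$,
$$\dot v-G(v)\ge\frac{s^2}2\Big(1-\frac s2\Big)\ge\frac{s^2}{2(1+s/2)^2}=\frac1{2(t+5/2)^2}. \tag{16}$$
Since $\mu v\ge0$, part (a) follows from (13) and (14).

### Proof of (b) in cases 1 and 2

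**Step 1: a lower bound for $\mu$.** We claim that
$$\mu\ge2k\ \text{ on }(0,\infty),\qquad \mu\ge2k+\frac\delta3\ \text{ on }(0,1]. \tag{17}$$

In case 1 we have $N\ge K:=2b+1\ge3$. By (6),
$$\mu(t)\ge\frac{2N}{1+2e^{2bt/N}}\ge\frac{2K}{1+2e^{2bt/K}}=\psi_K(t).$$
Lemma 4 now gives (17), because $\frac29(K-3)=\frac49(b-1)\ge\frac\delta3$.

In case 2, convexity of $x\coth x$ gives, on $X^{p,q}$,
$$rm=p\,\frac r2\coth\frac r2+q\,r\coth r\ge hr\coth\frac{hr}N .$$
On real hyperbolic space, $rm=hr\coth(hr/N)$. Since $N\ge2b$, in both situations
$$\mu(t)\ge Nk(2bt/N)\ge2b\,k(t).$$
For $t\le1$ we have $2(b-1)k\ge b-1\ge\delta$. So (17) holds.

**Step 2: choice of $v$.** Define
$$\eta(t)=\frac{\delta}{2\max\{t,1\}},\qquad z=1-2k+\eta,\qquad v=1-\frac zt . \tag{18}$$
Then
$$z\le t-\tfrac12\ \text{ on }(0,1],\qquad z\le1-\tfrac1{2t}\ \text{ on }[1,\tfrac52],\qquad z\le\tfrac65\ \text{ on }[\tfrac52,\infty). \tag{19}$$
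The first bound follows from (3), and the third is immediate. The second follows from $2k\ge1/t$ on $[1,\frac52]$. That inequality holds because the convex function $(e^t-1)/t^2$ is less than $2$ at both endpoints.

In each of the three ranges, (19) gives $z\le t/2$. So $v\ge\frac12$, and (15) applies with $s=z/t$. Also $v=O(t^{-1})$ and $\dot v=O(t^{-2})$ at $0$, as required in §3.

**Step 3: the differential inequality.** By (15),
$$t^2\mathcal D[v]-\frac12\ \ge\ -t\dot z-\frac{(1-z)^2}2+\mu(t-z)-\frac{\delta z_+^3}{4t}.$$
By (3), $-t\dot z=2k(1-k-t)-t\dot\eta$. Also $1-z=2k-\eta$, and
$$2k(1-k-t)-\tfrac12(2k-\eta)^2+2k(t-1+2k-\eta)=-\tfrac12\eta^2 .$$
Therefore
$$t^2\mathcal D[v]-\frac12\ \ge\ -t\dot\eta-\frac{\eta^2}2+(\mu-2k)(t-z)-\frac{\delta z_+^3}{4t}. \tag{20}$$

For $t<1$ we have $\eta=\delta/2$, $t-z\ge\frac12$ and $z_+\le t/2$. By (17), the right side of (20) is at least
$$\delta\Big(-\frac18+\frac16-\frac1{32}\Big)\ge0 .$$

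For $t>1$ the right side of (20) is at least
$$\frac\delta{4t}\Big(2-\frac1{2t}-z_+^3\Big).$$
By (19), the bracket is at least $\frac32-1>0$ for $t\le\frac52$. For $t\ge\frac52$ it is at least $\frac95-(\frac65)^3>0$.

Thus $\mathcal D[v]\ge1/(2t^2)$ almost everywhere, which proves (2).

### Proof of (b) in case 3

The hypothesis says that $1+2e^{5b/N}\le N$. By (6), $\mu\ge2$ on $(0,\frac52]$. Take
$$v(t)=\frac1t+\frac1{10}\quad(t\le\tfrac52),\qquad v(t)=1-\frac1{t-1/2}\quad(t\ge\tfrac52). \tag{21}$$
This function is continuous and at least $\frac12$. For $t>\frac52$, a translate of (16) gives $\mathcal D[v]\ge1/(2t^2)$.

For $t<\frac52$ we have
$$\mathcal D[v]-\frac1{2t^2}\ge\frac1{2t^2}+\frac1{5t}-G(v).$$
If $v\ge1$, then $G(v)\le\frac12(v-1)^2\le\frac1{2t^2}$. If $\frac12\le v\le1$, then (15) gives
$$G(v)\le\frac5{32}<\frac4{25}\le\frac1{2t^2}+\frac1{5t}.$$
This completes the proof of (b).

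### Proof of (c)

Each of the three functions $v$ used above satisfies
$$v=1-t^{-1}+O(t^{-2}),\qquad \dot v=t^{-2}+O(t^{-3})\qquad(t\to\infty).$$
Write $W=W[w]$. By Lemma 5, $\mu$ decays exponentially, so (13) and (14) give $r^2W\to c_P$. Moreover,
$$y=av^{1/b}=\frac hP-\frac1{Pr}+O(r^{-2}).$$
Hence $\Phi^P\asymp re^{-hr}$, and so $f\Phi^P\asymp r$ at infinity.

Let $\zeta:\mathbb R\to[0,1]$ be smooth, constant on $(-\infty,1]$ and zero on $[2,\infty)$. For large $R$ put $\chi_R=\zeta(\log r/\log R)^2$. By (11) and (12),
$$\int_{\{r\ge R\}}\mathcal B(\Phi\chi_R)\le C\int_R^{R^2}\frac{r\,dr}{r^2\log^2R}=\frac C{\log R}. \tag{22}$$
The square in the definition of $\chi_R$ ensures that $\chi_R^{P-2}\chi_R'^2\le C(r\log R)^{-2}$ also when $P<2$.

*Sharpness.* Choose $\zeta\not\equiv0$ supported in $[1,2]$, and put $u_R=\Phi\chi_R$. Then $u_R$ is supported in $\{r\ge R\}$, and $\int r^{-2}u_R^P\asymp\log R$. By (10) and (22),
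$$\frac{Q_P(u_R)}{\int r^{-2}u_R^P}\longrightarrow c_P .$$
So $c_P$ cannot be increased in (a) or (b).

*Optimality.* Let $P>2$, and let $v$ be given by (18) or (21). Near $0$, the function $y=O(r^{-1/(P-1)})$ is integrable, so $\Phi$ is bounded. Choose $\zeta=1$ on $(-\infty,1]$, and put
$$u_R=\Phi(\max\{r,1/R\})\,\chi_R .$$
On $\{1/R<r<R\}$ we have $u_R=\Phi$ and $\mathcal B(u_R)=0$. On $\{r<1/R\}$ we have $\mathcal B(u_R)\le Cw^{P'}$, and $w^{P'}$ is locally integrable on $X$. Together with (22), this gives $\int\mathcal B(u_R)\to0$.

If $\widetilde W\ge W$ is a weight, then (10) gives
$$\int_{\{1/R<r<R\}}(\widetilde W-W)\Phi^P\le\int_X\mathcal B(u_R)\longrightarrow0 .$$
So $\widetilde W=W$ almost everywhere. Thus $W$ is critical, with ground state $\Phi$. It is null-critical because $W\Phi^Pf\asymp1/r$ at infinity.

### Proof of (d)

Normalise the curvature to $-1$, so that $h=N$. Put $R=\frac12\log(2N)$ and $t_0=NR/b$. By hypothesis, $t_0\le\frac1{20}$. For $r\ge R$,
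$$f=2^{-N}e^{bt}\vartheta,\qquad\text{where }\ \vartheta=(1-e^{-2r})^N\in[\tfrac12,1].$$

Let $u=\min\{1,e^{-(t-t_0)}\}$, which lies in $W^{1,P}(\mathbb H^n)$. For $r>R$,
$$|\partial_ru|^P=a^P(1+1/b)^{b+1}u^P\le4a^Pu^P .$$
By (14), $c_P/r^2\ge a^P/(2t^2)$. The ball $\{r<R\}$ contributes negatively to $Q_P(u)-c_P\int r^{-2}u^P$. Hence, for some $C>0$,
$$Q_P(u)-c_P\int\frac{u^P}{r^2}\le C\int_{t_0}^\infty\Big(3-\frac1{2t^2}\Big)\vartheta\,e^{-(t-t_0)}dt\le C\Big(3-\frac14\int_{1/20}^1\frac{1-t}{t^2}\,dt\Big).$$
The last integral equals $19-\log20>12$. So the right side is negative, and (2) fails. ∎

## 5. Proof of Theorem 1

**Signs.** Let $g=\sinh^\nu(hr/\nu)$. Then $m_g=h\coth(hr/\nu)>\nu/r$, and
$$\frac{m_g^2+2m_g'-h^2}4=\Big(1-\frac2\nu\Big)\frac{\lambda_0}{\sinh^2(hr/\nu)}\ge0 .$$
If $n\ge4$, then $\nu=2N/3$, and Theorem 3(a) gives $m>m_g$. If $n=3$, then $m=m_g$ by (F1). So all terms in (1) are non-negative, and (a) follows from (b). In particular, $m>2/r$.

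If $n$ is odd and $g=f$, all terms in (1) are non-negative by Theorem 3(b).

We now prove (b) and (c) together. For both choices of $g$, the quotient $f/g$ is non-decreasing. Also $\rho=rf/g\sim c\,r^\beta$ at $0$, with $c>0$ and $\beta\ge1$.

**The inequality.** Put $w_0=\frac12(m_g-\frac1r)>0$. Direct computation with $P=2$ shows that $W[w_0]$ is the sum of the first three terms in (1), and that $\rho'/\rho=m-2w_0$. Let $H(r)=\int_r^\infty ds/\rho(s)$.

* If $H\equiv\infty$, take $w=w_0$. Then $f\Phi^2$ is a constant multiple of $\rho$.
* If $H<\infty$, take $w=w_0+\xi$ with $\xi=1/(2\rho H)$. This is the construction of [DFP]. From $\xi'=-(m-2w_0)\xi+2\xi^2$ we get $W[w]=W[w_0]+\xi^2$. Now $f\Phi^2$ is a constant multiple of $\rho H$.

In the second case, near $0$ we have $\rho H\ge\rho(r)\int_r^{2r}ds/\rho(s)\ge c'r$. So in both cases $w=O(r^{-1})$ and $w'=O(r^{-2})$ at $0$, and $W[w]=W_g$. By §3, $W_g$ is a weight.

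**Criticality.** In both cases, the function
$$S(r)=\int_1^r\frac{ds}{f\Phi^2}$$
maps $(0,\infty)$ onto $\mathbb R$. In the first case, this is because $\int ds/\rho$ diverges at both ends. In the second case, $S$ is an affine function of $\log H$, and $H$ decreases from $\infty$ to $0$.

Choose $0\le\zeta\in C_c^\infty(\mathbb R)$ with $\zeta=1$ near $0$, and put $u_j=\Phi\,\zeta(S/j)\in C_c^\infty(X\setminus\{o\})$. By (10) and (11),
$$Q_2(u_j)-\int W_gu_j^2=\frac{\omega}j\int_{\mathbb R}\zeta'^2\longrightarrow0,$$
where $\omega$ is the volume of the unit sphere in $\mathbb R^n$. On each compact subset of $X\setminus\{o\}$ we have $u_j=\Phi$ for large $j$. As in §4, it follows that $W_g$ is critical, with ground state $\Phi$. Since the $u_j$ vanish near $o$, criticality also holds on $X\setminus\{o\}$, which is the form used in [FP].

**Null-criticality.** In the first case, $W_gf\Phi^2\ge c\rho/r^2\ge c'/r$ for $r\ge1$. In the second case, $W_gf\Phi^2\ge c/(\rho H)=-cH'/H$. Neither lower bound is integrable at infinity. This proves (b) and (c).

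**Proof of (d).** If $X$ is Gromov hyperbolic, then the best constant is $1/4$, by (a) and Theorem 2(c) with $P=2$.

Suppose that $X$ is not Gromov hyperbolic. Then $n\ge4$. For $g=\sinh^\nu(hr/\nu)$, consider
$$r^2\,(m-m_g)\Big(m_g-\frac1r\Big).$$
This function is continuous, and it is strictly positive by Theorem 3(a). As $r\to0$, it tends to $(N-\nu)(\nu-1)>0$. As $r\to\infty$, it tends to $\infty$ by Lemma 5. It therefore has a positive infimum.

By (1), $W_g\ge(\frac14+\varepsilon)r^{-2}$ for some $\varepsilon>0$. So the best constant exceeds $1/4$. ∎
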